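\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\Or}{\Omega^{\le r}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Torpid Mixing of Boltzmann Samplers for Higher-Dimensional Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An element of fixed rank in a graded poset can be sampled by running a biased
Markov chain on the Hasse diagram and rejecting samples of the wrong rank.
This is provably efficient for integer partitions. Their $d$-dimensional
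analogues, also known as monotone surfaces, are a natural next target, since no
formula counts them when $d\ge4$. We show that the method fails for every
sufficiently large fixed $d$. Whatever the bias, the mixing time divided by
the probability of producing a partition of $n$ is at least
$\exp(n^{(d-2)/d-o(1)})$. At bias $e^{-\varepsilon}$, the mixing time in any
large enough region is at least $\exp(\varepsilon^{-(d-2)+o(1)})$.

We also prove that the \emph{unbiased} chain on monotone surfaces in a simplex
has superpolynomial mixing time, in contrast to dimensions two and three. All
three bounds come from a nucleation barrier: entropy alone holds a diagonal
surface so flat that lowering it by one layer requires opening a large and
very unlikely hole. The bounds also apply to chains that move whole towers of
cubes.
\end{abstract}

\section{Introduction}

A \emph{$d$-dimensional partition} of $n$ is a set $\sigma$ of $n$ points of
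$\N^d$, called \emph{cubes}, that is closed downward in the coordinatewise
order. Here $0\in\N$. These are the Young diagrams when $d=2$, plane partitions
when $d=3$, and solid partitions when $d=4$. The upper boundary of $\sigma$ is
a \emph{monotone surface}. Ordered by inclusion, partitions form a graded poset
whose rank function is the number of cubes.

Bhakta, Cousins, Fahrbach and Randall~\cite{BCFR} gave a general way to sample
one rank of such a poset. They run the Metropolis chain on the Hasse diagram
with stationary distribution $\pi(\sigma)\propto\lambda^{|\sigma|}$, and they
show that if this chain mixes rapidly, then at a suitable \emph{balanced bias}
$\lambda$ the desired rank has inverse polynomial probability. The method needs
no counting formula, which makes it especially attractive for $d\ge4$, where
none is known. What it does need is rapid mixing at biases close to $1$, since
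partitions of $n$ call for $\lambda=\exp(-\Theta(n^{-1/d}))$. We show that in
high dimensions the chain is exponentially slow at exactly these biases.

\subsection{Sampling Monotone Surfaces}

In two dimensions the chain is an exclusion process. It mixes rapidly with no
bias~\cite{Wilson}, with constant bias~\cite{GRS}, and with vanishing
bias~\cite{LP}. In three dimensions it is the Glauber dynamics on lozenge
tilings. Luby, Randall and Sinclair~\cite{LRS} analyzed an unbiased version
that moves towers of cubes, and rapid mixing of the single-cube chain follows
by comparison~\cite{RT,Wilson}. This remains true when the surface is confined
between a floor and a ceiling~\cite[Theorem 4.3]{CMT12}. Sharper bounds for
particular regions appear in~\cite{CMT12,LT,AT}, and Caputo, Martinelli and
Toninelli~\cite{CMT11} treated every constant bias.

Much less is known for $d\ge4$. Greenberg, Randall and Streib~\cite{GRS} proved
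rapid mixing when the bias is stronger than a factor of $d$. They also showed
that mixing can be exponentially slow if the bias varies from cube to cube. For
unbiased interfaces, heuristics based on motion by mean curvature suggest
polynomial mixing in every dimension (see the introduction of~\cite{LT}). To our
knowledge, no superpolynomial lower bound was known for monotone surfaces in a
box or a simplex of fixed dimension with a uniform bias.

Such bounds are known for related models. Caputo, Lubetzky, Martinelli, Sly and
Toninelli~\cite{CLMST} showed that a low-temperature solid-on-solid surface
above a wall mixes slowly, because it must nucleate new layers to move away from
the wall. Monotone surfaces have no temperature to lower, so any rigidity has to
come from entropy. Entropic rigidity of a tilted interface was exhibited in
another model in~\cite{BGV}. In high dimensions, entropy is also known to order
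independent sets~\cite{GK} and Lipschitz functions~\cite{Peled}, and to cause
slow mixing on the torus~\cite{Galvin,GR}.

\subsection{Results}

Let $d\ge d_0$ be fixed, where $d_0$ is an absolute constant. Write
$\hgt(x)=x_1+\dots+x_d$ for the \emph{height} of $x\in\Z^d$, and let
\[
  \Delta_L=\{x\in\N^d:\hgt(x)\le L\}.
\]
A \emph{region} is a finite downward closed set $R\subseteq\N^d$. We let
$\Omega$ be the set of partitions contained in $R$, let $\Omega_n$ be those of
rank $n$, and let $\tau$ be the mixing time of the chain on $\Omega$.

Our main result is that no choice of bias makes Boltzmann sampling efficient.
If $R$ contains every partition of $n$, then for every $\lambda>0$,
\[
  \frac{\tau}{\pi(\Omega_n)}~\ge~\exp\left(c\,n^{(d-2)/d}/\log^2 n\right)
\]
(Theorem~\ref{thm:rank}). The left side is the cost of mixing and then
rejecting until the rank is $n$. For comparison, the total number of partitions
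of $n$ is only $\exp(O(n^{(d-1)/d}))$.

We also bound the mixing time by itself. At bias $\lambda=e^{-\varepsilon}$, in
any region containing $\Delta_{C/\varepsilon}$, we have
\[
  \tau~\ge~\exp\left(c\,\varepsilon^{-(d-2)}/\log^2(1/\varepsilon)\right)
\]
(Theorem~\ref{thm:bias}). In a box of side $L$, a uniform bias of
$1-\Theta(1/L)$ therefore forces a mixing time of $\exp(L^{d-2-o(1)})$ or more.

Finally, slow mixing occurs with no bias at all. For the uniform distribution on
partitions contained in $\Delta_L$, we prove
\[
  \tau~\ge~\exp\left(\exp\left(c\,(\log L)^{(d-2)/(d-1)}\right)\right)
\]
(Theorem~\ref{thm:unbiased}). Thus rapid mixing of the unbiased chain on
region-restricted partitions, which holds in dimensions two and three, does not
extend to all dimensions.

These are bounds on mixing from a worst-case start, so they also rule out
efficient coupling from the past with these chains. They are not computational
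hardness results. Our $d_0$ is very large, and we do not settle the case of
solid partitions or that of the unbiased chain in a box. We also do not prove
matching upper bounds.

\subsection{Techniques}

Consider partitions that contain every cube below height $\ell$ and none above
it. The cubes of height $\ell$ can then be chosen freely, so this flat surface
has high entropy. To move down by one layer, the surface must open a hole in
layer $\ell-1$. A hole of radius $\rho$ gains about $\varepsilon\rho^{d-1}$ in
log-weight from the bias, but we show that it loses entropy of order
$\rho^{d-2}$ along its rim. Holes of radius well below $1/\varepsilon$ therefore
form a bottleneck. The walls of the orthant act as filled cubes and do not help
holes grow, so we never need to know the limit shape of a random partition.

To bound the probability of a hole, we shift its interior up by one step and
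use the cubes freed along the rim. The difficulty is that there are too many
rims for a union bound. Following Sapozhenko~\cite{Sap} and Galvin and
Kahn~\cite{GK}, we specify only an approximation of the rim. The greedy repair
and the final case distinction in Section~\ref{sec:proofs} are adapted from
their work.

Two features of partitions require new arguments. First, holes have unbounded
depth and may surround tall hills, which cannot be shifted without leaving the
region. Our shift moves the small hills and leaves the large ones in place.
Second, the graph formed by two adjacent layers has no four-cycles, on which the
usual approximation of cutsets in $\Z^d$ relies. We use its hexagons to find a
sparse net along the rim, and then recover most of the hole from a sparse sample
by averaging along a short random walk.

\section{Bounding Conductance with Holes}\label{sec:barrier}

Throughout, $d\ge d_0$ and $\alpha=(d-2)/(d-1)$. Unless stated otherwise,
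constants may depend on $d$ but on nothing else. We call an ergodic Markov chain
$\m$ on $\Omega$ \emph{local} if its stationary distribution is
$\pi(\sigma)=\lambda^{|\sigma|}/Z$ and it never removes two cubes of the same
height in one step. The Metropolis chain of~\cite{BCFR} is local, and so is any
chain for $\pi$ that updates one axis-parallel line at a time. The \emph{mixing
time} $\tau$ is the number of steps needed to come within total variation
distance $1/4$ of $\pi$ from every start.

Given $\sigma$, call a cube of $\Z^d$ \emph{vacant} if it lies in
$\N^d\setminus\sigma$, and \emph{filled} otherwise. The filled cubes are closed
downward in $\Z^d$. Fix an integer $\ell\ge1$, and let $X$ and $Y$ be the sets of
cubes of $\Z^d$ of heights $\ell-1$ and $\ell$. Let $\Gamma$ be the $d$-regular
bipartite graph on $X\cup Y$ that joins each $x\in X$ to $x+e_1,\dots,x+e_d$. We
write $N(U)$ for the neighborhood of $U$ in $\Gamma$ and $\partial U$ for its
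edge boundary. Removing a finite set from $\Gamma$ leaves exactly one infinite
component.

Two vertices of $\Gamma$ are \emph{linked} if they have a common neighbor. A
\emph{hole} of $\sigma$ is a component, under linking, of the set of vacant
cubes of $X$. Our bottleneck will be the boundary of
\[
  \Or=\{\sigma\in\Omega:\text{every hole of $\sigma$ has at most $r$ cubes}\}.
\]

The \emph{shadow} of a cube $z$ is $\{y\in Y:y\le z\}$ if $\hgt(z)\ge\ell$, and
$\{x\in X:x\ge z\}$ otherwise. If $z$ has height $\ell+j$ or $\ell-1-j$ with
$j\ge0$, then its shadow is connected under linking and has
\[
  s_j=\binom{j+d-1}{d-1}
\]
cubes. In particular, a vacant cube of height $\ell-1-j$ lies below a hole with
at least $s_j$ cubes.

We need two lemmas about $\Gamma$. Both proofs are deferred to
Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:geometry}
Let $U$ be a set of vertices of $\Gamma$.
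\begin{enumerate}
\item[(a)] If $U$ is finite, then $|\partial U|\ge|U|^\alpha/2$.
\item[(b)] If $U$ and its complement are both connected, then the endpoints in
$X$ of the edges of $\partial U$ are connected under linking.
\end{enumerate}
\end{lemma}

For a set $W$ of vertices, we always write $A=W\cap X$ and $G=W\cap Y$. Call
$W$ \emph{closed} if it is finite and connected, $G=N(A)$, and
$A=\{x\in X:N(x)\subseteq G\}$. Every edge of $\partial W$ then joins $G$ to
$X\setminus A$, so
\[
  |\partial W|=dt,\qquad\text{where } t=|G|-|A|.
\]
The next lemma is critical. It covers the closed sets by a few templates, each
of which retains part of the surplus $t$. Let $\beta=1/(2\log_2d)$.

\begin{lemma}\label{lem:templates}
Fix $v\in X$ and positive integers $M$ and $t$. Let $\mathcal W$ be the family
of closed sets $W\ni v$ such that $|W|\le M$, $|G|-|A|=t$, and every component
$U$ of $\Gamma\setminus W$ has $|\partial U|\ge d^3\log_2(2M+1)$. There is a
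set $\mathcal T$ of triples $(S,i,k)$ with
\[
  \sum_{(S,i,k)\in\mathcal T}2^{-k}~\le~2^{-\beta t/2}
\]
such that every $W\in\mathcal W$ has a triple in $\mathcal T$ satisfying
\[
  A\subseteq S,\qquad S+e_i\subseteq G,\qquad |G|-|S|\ge k.
\]
\end{lemma}

We now associate a closed set with each hole $H$. Fix $K\ge1$ and let $s=s_K$.
Put $W_0=H\cup N(H)$, and let $W(H)$ be the union of $W_0$ with all components
of $\Gamma\setminus W_0$ that have fewer than $s$ vertices.

The set $W(H)$ is finite and connected. Every edge leaving $W_0$ starts in
$N(H)$, which gives $G=N(A)$. Every $x\in X\setminus A$ lies in a component with
at least $s\ge2$ vertices, so it has a neighbor outside $G$. Hence $W(H)$ is
closed. An edge of $\partial W(H)$ joins a cube of $N(H)$ to a cube that is
linked to $H$ but not in $H$. Therefore
\begin{equation}\label{eq:rim}
  \text{every edge of $\partial W(H)$ joins a vacant cube of $Y$ to a filled
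  cube of $X$.}
\end{equation}

\begin{lemma}\label{lem:shift}
Suppose $R\supseteq\Delta_{\ell+K}$. Let $H$ be a hole of $\sigma\in\Omega$, let
$W=W(H)$, let $1\le i\le d$, and let $T\subseteq G\setminus(A+e_i)$. We can
define a partition $\sigma'\in\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\sigma\subseteq\sigma'$ and $|\sigma'\setminus\sigma|\le|G|$.
\item[(b)] For $x\in A$, the cube $x+e_i$ is filled in $\sigma'$ if and only if
$x$ is filled in $\sigma$. The cubes of $G\setminus(A+e_i)$ that are filled in
$\sigma'$ are exactly those of $T$.
\item[(c)] The partition $\sigma$ is determined by $\sigma'$, $W$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cube \emph{excited} if it is filled and has height at least $\ell$, or
is vacant and has height at most $\ell-1$. A set $E\subseteq\Z^d$ is the set of
excited cubes of some downward closed subset of $\Z^d$ if and only if
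\begin{itemize}
\item[(E1)] $z\in E$ and $\hgt(z)>\ell$ imply $z-e_j\in E$ for all $j$;
\item[(E2)] $z\in E$ and $\hgt(z)<\ell-1$ imply $z+e_j\in E$ for all $j$;
\item[(E3)] no edge of $\Gamma$ has both endpoints in $E$.
\end{itemize}
Let $E$ be the excited set of $\sigma$. By~\eqref{eq:rim}, no edge of
$\partial W$ has an endpoint in $E$. The shadow of an excited cube consists of
excited cubes and is connected under linking, so it lies either inside $W$ or
outside $W$. This splits $E$ into $\Ein$ and $\Eout$. Each part satisfies (E1)
and (E2), because the shadows involved are nested. Define
\[
  E'=\Eout~\cup~\{z+e_i:z\in\Ein,\ \hgt(z)\ne\ell-1\}
  ~\cup~\{x+e_i:x\in A\text{ is filled in }\sigma\}~\cup~T.
\]

We check the three conditions for $E'$. Condition (E2) is inherited from $E$.
So is (E1), except at cubes $z+e_i$ with $z\in\Ein\cap Y$. For these, every
$z-e_j$ is a filled cube of $A$, so $z+e_i-e_j\in E'$. For (E3), the cubes of
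$E'\setminus\Eout$ in $\Gamma$ lie in $W$, so none is adjacent to $\Eout$. Those
in $X$ have the form $z+e_i$ with $z\in\Ein$ of height $\ell-2$. A neighbor of
such a cube is $(z+e_j)+e_i$, where $z+e_j$ is a vacant cube of $A$, and this
neighbor is not in $E'$. Thus $E'$ describes a new set of filled cubes.

No filled cube becomes vacant. Indeed, below height $\ell$ we have
$E'\subseteq E$ by (E2). If $z\in\Ein$ has height at least $\ell$, then $z-e_i$
is either a cube of $\Ein$ of height at least $\ell$ or a filled cube of $A$, so
$z\in E'$. Let $\sigma'\supseteq\sigma$ be the new set of filled cubes in $\N^d$.

Consider a cube $u\in\sigma'\setminus\sigma$. We claim that $u-e_i$ is filled in
$\sigma$ and that the line $u+\Z e_i$ meets $G$. If $\hgt(u)\ge\ell$, this
follows from the definition of $E'$, using~\eqref{eq:rim} when $u\in T$. If
$\hgt(u)<\ell$, then $u\in\Ein$ and $u-e_i\notin\Ein$. The line meets $A$, and
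hence $G$. The cube $u-e_i$ is filled, since otherwise it would be excited with a
shadow containing that of $u$. This proves the claim. At most one cube is
therefore added on each of $|G|$ lines, which gives (a).

To see that $\sigma'\subseteq R$, let $z\in\Ein$ have height $\ell+j$ with
$j\ge0$. Its shadow consists of $s_j$ filled cubes of $G$. Neither these cubes
nor their neighbors lie in $W_0$, so they belong to a single component that was
added to $W_0$. Hence $s_j<s_K$, so $j<K$. Every added cube thus lies in
$\Delta_{\ell+K}$.

Property (b) holds by construction. For (c), note that $\Eout$ consists of the
cubes of $E'$ whose shadows avoid $W$. Shifting back the other cubes of
$E'\setminus Y$ gives $\Ein\setminus X$, and (b) gives $\Ein\cap X$.
\end{proof}

We now combine the shift with the templates.

\begin{theorem}[Nucleation Barrier]\label{thm:barrier}
There is a constant $c_0>0$ with the following property. Let $K\ge1$, $s=s_K$,
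$r\ge s$ and $\varepsilon\ge0$. Suppose that $R\supseteq\Delta_{\ell+K}$, that
$\lambda\ge e^{-\varepsilon}$, and that
\begin{equation}\label{eq:conditions}
  \log(sr)\le c_0s^\alpha,\qquad \varepsilon\,(sr)^{1/(d-1)}\le c_0.
\end{equation}
Then for all $v\in X$ and $m\ge s$,
\[
  \pi\left(v\text{ lies in a hole with at least $m$ cubes}\;\middle|\;\Or\right)
  ~\le~e^{-c_0m^\alpha}.
\]
\end{theorem}

\begin{proof}
The set $\Or$ is nonempty, since it contains $R$. Let $\sigma\in\Or$ have a hole
$H\ni v$ with at least $m$ cubes, and let $W=W(H)$. There are at most $d^2r$
components of $\Gamma\setminus W_0$, so $|W|\le M:=\lceil3d^2sr\rceil$.

Each finite component $U$ of $\Gamma\setminus W$ has at least $s$ vertices. The
complement of the infinite component is finite and contains $H$. In both cases,
Lemma~\ref{lem:geometry}(a) and~\eqref{eq:conditions} give
\[
  |\partial U|~\ge~s^\alpha/2~\ge~d^3\log_2(2M+1),
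\]
provided $c_0$ is small. So $W$ belongs to the family of
Lemma~\ref{lem:templates} with $t=|G|-|A|$. We also have
$dt\ge|W|^\alpha/2\ge m^\alpha/2$. For small $c_0$ this gives
\begin{equation}\label{eq:field}
  e^{\varepsilon|G|}~\le~\exp\left(\varepsilon M^{1/(d-1)}|W|^\alpha\right)
  ~\le~\exp\left(2dt\,\varepsilon M^{1/(d-1)}\right)~\le~2^{\beta t/4}.
\end{equation}

Assign to $\sigma$ the value $t$ and a triple $(S,i,k)$ for $W$. Fix these data,
and let $\Sigma$ be the set of partitions assigned to them. For each
$\sigma\in\Sigma$ and each $T'\subseteq G\setminus(S+e_i)$, apply
Lemma~\ref{lem:shift} with
\[
  T=\big((S\setminus A)+e_i\big)\cup T'.
\]
There are at least $2^k$ choices of $T'$. Each resulting $\sigma'$ contains
$\sigma$, so it lies in $\Or$. By~\eqref{eq:field}, it satisfies
$\pi(\sigma')\ge2^{-\beta t/4}\pi(\sigma)$.

The map $(\sigma,T')\mapsto\sigma'$ is injective. By~\eqref{eq:rim}, the cubes
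of $S\setminus A$ are filled in $\sigma$. Hence, for \emph{every} $x\in S$, the
cube $x$ is filled in $\sigma$ exactly when $x+e_i$ is filled in $\sigma'$. So
$\sigma'$ determines the vacant cubes of $\sigma$ in $S$. Since $H\subseteq S$,
their component containing $v$ is $H$. This determines $W$, and then
Lemma~\ref{lem:shift} recovers $\sigma$ and $T'$.

It follows that $\pi(\Sigma)\le2^{-k}2^{\beta t/4}\pi(\Or)$. Summing over triples
and over $t$ bounds the conditional probability by
\[
  \sum_{t\ge m^\alpha/(2d)}2^{-\beta t/4}~\le~C_1e^{-c_1m^\alpha},
\]
where $C_1$ and $c_1>0$ depend only on $d$. By~\eqref{eq:conditions} we have
$m^\alpha\ge(\log2)/c_0$, so this is at most $e^{-c_0m^\alpha}$ when $c_0$ is
small enough.
\end{proof}

\begin{corollary}\label{cor:mixing}
Under the hypotheses of Theorem~\ref{thm:barrier}, if $r\ge d^2s$, then every
local chain satisfies
\[
  \tau~\ge~\frac{1-\pi(\Or)}{4\ell^d}\,\exp\left(c_0(r/d^2)^\alpha\right).
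\]
\end{corollary}

\begin{proof}
We may assume $r$ is an integer or compare with $\lfloor r\rfloor+1$; in either
case a step leaving $\Or$ creates a hole with more than $r$ cubes. Such a step
vacates one cube of $X$ and merges it with at most $d(d-1)$ existing holes. These
contain at least $r-1$ cubes in total, so one of them has at least $r/d^2$ cubes.
At most $\ell^d$ cubes of $X$ can be vacant. Writing $p=\pi(\Or)$, the stationary
flow out of $\Or$ is therefore at most $\eta p$, where
$\eta=\ell^d\exp(-c_0(r/d^2)^\alpha)$.

By stationarity, the flow into $\Or$ is the same. The conductance bound states
that $\tau\ge\pi(\Sigma)/(4\,\mathrm{flow}(\Sigma,\Omega\setminus\Sigma))$ for
every nonempty $\Sigma$ with $\pi(\Sigma)\le1/2$~\cite[Section 7.2]{LPW}. Hence
\[
  \tau~\ge~\frac{\min(p,1-p)}{4\eta p}~\ge~\frac{1-p}{4\eta}. \qedhere
\]
\end{proof}

\section{Sampling Higher-Dimensional Partitions}

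Let $p_d(n)$ be the number of $d$-dimensional partitions of $n$. Bhatia, Prasad
and Arora~\cite{BPA} proved that for every $d\ge2$ there is a constant $C_0$
such that
\begin{equation}\label{eq:count}
  p_d(n)~\le~\exp\left(C_0n^{(d-1)/d}\right)\qquad\text{for all }n\ge0.
\end{equation}
This is all we need to know about equilibrium. We first restate the barrier in
terms of a single length scale.

\begin{lemma}\label{lem:scale}
Fix $a,b>0$. There is a $c>0$ such that, for all large $L$, if
$R\supseteq\Delta_{aL}$ and $\lambda\ge e^{-b/L}$, then every local chain
satisfies
\[
  \tau~\ge~\pi\left(\sigma\not\supseteq\Delta_{0.8aL}\right)
  \exp\left(c\,L^{d-2}/\log^2L\right).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=b/L$ and $\ell=\lfloor0.9aL\rfloor$. Let $K$ be minimal with
$s=s_K\ge\log^2L$. Since $s_K\le d\,s_{K-1}$, we have $s\le d\log^2L$. Set
\[
  r=\left\lfloor(c_0L/b)^{d-1}/s\right\rfloor.
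\]
The second condition in~\eqref{eq:conditions} holds by the choice of $r$. The
first holds for large $L$ because $2\alpha>1$. We also have $\ell+K\le aL$ and
$r\ge d^2s$.

Since $r=o(L^{d-1})$, the least $j$ with $s_j>r$ is $o(L)$. No partition in
$\Or$ has a vacant cube of height $\ell-1-j$ or less, so every such partition
contains $\Delta_{0.8aL}$. The result follows from Corollary~\ref{cor:mixing},
since $r^\alpha=\Omega(L^{d-2}/\log^2L)$.
\end{proof}

\subsection{The Biased Markov Chain}

\begin{theorem}\label{thm:bias}
For every $d\ge d_0$ there are constants $C,c>0$ such that the following holds
for all sufficiently small $\varepsilon>0$. If $\lambda=e^{-\varepsilon}$ and
$R\supseteq\Delta_{C/\varepsilon}$, then every local chain satisfies
\[
  \tau~\ge~\exp\left(c\,\varepsilon^{-(d-2)}/\log^2(1/\varepsilon)\right).
\]
\end{theorem}

\begin{proof}
Let $L=1/\varepsilon$ and $V=(2C_0L)^d$. Since $|\Delta_x|\ge x^d/d!$, we can
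choose $C$ so that $|\Delta_{0.8CL}|\ge V$. The empty partition has weight $1$,
so $Z\ge1$. By~\eqref{eq:count},
\[
  \pi\left(\sigma\supseteq\Delta_{0.8CL}\right)
  ~\le~\sum_{n\ge V}p_d(n)e^{-\varepsilon n}
  ~\le~\sum_{n\ge V}e^{-\varepsilon n/2},
\]
which is less than $1/2$ for small $\varepsilon$. Apply Lemma~\ref{lem:scale}
with $a=C$ and $b=1$.
\end{proof}

\subsection{Sampling with an Arbitrary Bias}

We next allow any bias, and any region large enough to be used for sampling
partitions of $n$. This includes the box of side $n$ and the region
$\{x:\prod_j(x_j+1)\le2n\}$, which is the analogue of the hyperbolic region used
in~\cite{BCFR}.

\begin{theorem}\label{thm:rank}
For every $d\ge d_0$ there is a constant $c>0$ such that the following holds
for all large $n$. If $R$ contains every $d$-dimensional partition of $n$, then
for every $\lambda>0$ and every local chain,
\[
  \frac{\tau}{\pi(\Omega_n)}~\ge~\exp\left(c\,n^{(d-2)/d}/\log^2n\right).
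\]
\end{theorem}

\begin{proof}
Let $L=n^{1/d}$ and $b=2C_0$. If $\lambda<e^{-b/L}$, then~\eqref{eq:count} gives
\[
  \pi(\Omega_n)~\le~p_d(n)\lambda^n~\le~\exp\left(-C_0n^{(d-1)/d}\right),
\]
and the claim follows from $\tau\ge1$.

Now suppose $\lambda\ge e^{-b/L}$, and let $a=0.9d$. For $x\in\Delta_{aL}$ and
$L\ge10$, the inequality of arithmetic and geometric means gives
$\prod_j(x_j+1)\le(1+0.9L)^d\le n$. So $x$ belongs to a partition of $n$, and
$R\supseteq\Delta_{aL}$. On the other hand, $d!\le(d/2)^d$ implies
\[
  |\Delta_{0.8aL}|~\ge~\frac{(0.72d)^d}{d!}\,n~>~n.
\]
Hence no partition of $n$ contains $\Delta_{0.8aL}$, and Lemma~\ref{lem:scale}
completes the proof.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:geometry} and Lemma~\ref{lem:templates}}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Identify each of $X$ and $Y$ with $\Z^{d-1}$ using the basis $e_j-e_d$, $j<d$.
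The edges in directions $j$ and $d$ form disjoint doubly infinite paths, and
each path meets $X$ and $Y$ in lines parallel to $e_j-e_d$. If $U$ is finite,
every such path that meets $U$ contains an edge of $\partial U$. So each
coordinate projection of $U\cap X$ or $U\cap Y$ has at most $|\partial U|$
points. The Loomis--Whitney inequality~\cite{LW} then bounds both $|U\cap X|$
and $|U\cap Y|$ by $|\partial U|^{1/\alpha}$, which proves (a).

For (b) we follow Tim\'ar~\cite{Timar}. Replacing consecutive steps
$+e_i,-e_j,+e_k$ of a walk by $+e_k,-e_j,+e_i$ changes its edge set modulo $2$
by a hexagon or not at all. In a closed walk, such exchanges let us put each
upward step next to a downward step that cancels it. Hence hexagons generate the
cycle space of $\Gamma$.

The three vertices of a hexagon in $X$ are pairwise linked. If (b) fails, we can
therefore split $\partial U$ into nonempty sets $E_1$ and $E_2$ so that no
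hexagon meets both. Then every hexagon, and thus every cycle, meets $E_1$ in an
even number of edges. But an edge of $E_1$ and an edge of $E_2$ can be completed
to a cycle by one path inside $U$ and one outside $U$. This cycle meets $E_1$
exactly once, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:templates}]
In this proof, the constants in $O(\cdot)$ are absolute and distances are taken
in $\Gamma$. We record information about $W\in\mathcal W$ in five steps and count
the possible records. We may assume $\mathcal W\ne\emptyset$, so $t\ge d^2$. We
repeatedly use the fact that a set of size at most $u$ has at most $(eu/h)^h$
subsets of size at most $h$, for $0<h\le u$.

\medskip\noindent\textbf{Step 1: A sparse net.}
Let $xy\in\partial W$ with $x\in X\setminus A$ and $y\in G$. We claim that the
ball of radius $4$ around $x$ contains at least $d^2/10$ edges of $\partial W$.
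Since $N(A)\subseteq G$, we have
\begin{equation}\label{eq:translate}
  y-e_j\in A\ \text{ and }\ x+e_k\notin G
  \quad\Longrightarrow\quad
  \text{the translate of $xy$ by $e_k-e_j$ is in $\partial W$.}
\end{equation}
If $x$ and $y$ each meet at most $d/4$ boundary edges, then~\eqref{eq:translate}
gives at least $(3d/4)^2-d$ distinct translates.

Suppose $y$ meets more than $d/4$ boundary edges. Since $G=N(A)$, we can fix $j$
with $y-e_j\in A$. For each boundary edge $x'y$ and each $k\ne j$, either the edge
from $x'$ to $x'+e_k$ is in $\partial W$, or the translate of $x'y$ by $e_k-e_j$
is. Within each alternative, distinct pairs $(x',k)$ give distinct edges. We
obtain at least $d(d-1)/8$ edges.

Suppose instead that $x$ meets more than $d/4$ boundary edges. Since $W$ is
closed, we can fix $k$ with $x+e_k\notin G$. For each boundary edge $xy'$ and
each $j\ne k$, either the edge from $y'-e_j$ to $y'$ is in $\partial W$, or the
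translate of $xy'$ by $e_k-e_j$ is. The same count proves the claim.

Among the endpoints in $X$ of boundary edges, choose a maximal set $D$ with
pairwise distances greater than $8$. The claim gives $|D|\le10t/d$. Join points
of $D$ at distance at most $18$, and call the resulting components
\emph{clusters}.

Each component $U$ of $\Gamma\setminus W$ has a connected complement, because
$W$ is connected. By Lemma~\ref{lem:geometry}(b), all points of $D$ that are
endpoints of edges of $\partial U$ lie in one cluster. The number of clusters is
therefore at most $t/(d^2\log_2(2M+1))$. Each cluster lies within distance $M$ of
$v$, so there are at most $(2M+1)^d$ choices for a root in each, and at most
$2^{t/d}$ choices for all the roots. In a graph of degree at most $d^{19}$, at
most $(ed^{19})^h$ connected sets of size $h$ contain a given vertex. Including
the choice of cluster sizes, there are $2^{O(t\log d/d)}$ possibilities for $D$.
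We record $D$.

\medskip\noindent\textbf{Step 2: Vertices far from the net.}
Let $D_1$ be the set of vertices within distance $9$ of $D$. It contains both
endpoints of every boundary edge, and $|D_1|\le td^9$. Each component of
$\Gamma\setminus D_1$ lies inside or outside $W$, and the infinite one lies
outside. These components have at most $td^{10}$ boundary edges in total.

By Lemma~\ref{lem:geometry}(a), a finite component with at least $d^{22}$
vertices has at least $d^{11}$ boundary edges. So there are at most $t/d$ of
these, and we record which of them lie in $W$. Let $Q$ be the union of $D_1$ and
all the smaller components. Then $|Q|\le td^{33}$, and the record so far
determines $Q$ and $W\setminus Q$.

\medskip\noindent\textbf{Step 3: A first approximation.}
Let $f$ be the indicator of $W$, let $P_1$ be the transition matrix of simple
random walk on $\Gamma$, and let $P=P_1^{\kappa}$ with $\kappa=68$. Since $P_1$
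is a contraction of $\ell^1$,
\[
  \|Pf-f\|_1~\le~\kappa\,\|P_1f-f\|_1~\le~2\kappa t.
\]
Thus $|Pf-f|<1/4$ at all but $O(t)$ vertices.

Let $J$ contain each vertex of $W\cap Q$ independently with probability
$q=d^{-34}$. Define $\hat f=f$ outside $Q$, and $\hat f=\mathbf 1_J/q$ on $Q$.
Then $\E[P\hat f]=Pf$. A walk of $2\kappa$ steps is closed only if its downward
steps are a permutation of its upward steps, so for every vertex $y$,
\[
  \operatorname{Var}\big(P\hat f(y)\big)
  ~\le~\frac1q\sum_uP(y,u)^2~=~\frac{P_1^{2\kappa}(y,y)}{q}
  ~\le~\kappa!\,d^{-34}.
\]
By Chebyshev's inequality, the expected number of $y\in Q$ with
$|P\hat f(y)-Pf(y)|\ge1/4$ is at most $16\,\kappa!\,t/d\le t$. Also
$\E|J|\le t/d$. Hence some $J$ has at most $3t/d$ elements and gives at most $3t$
such vertices. We record this $J\subseteq Q$, for which there are
$2^{O(t\log d/d)}$ choices. The record now determines
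\[
  \widehat G=(G\setminus Q)\cup\{y\in Q\cap Y:P\hat f(y)\ge1/2\}.
\]
This set differs from $G$ in $O(t)$ vertices, all of which lie in $Q$.

\medskip\noindent\textbf{Step 4: Greedy repair.}
Let $\psi=\sqrt d$. While some $x\in A$ has more than $\psi$ neighbors outside
$\widehat G$, record $x$ and add $N(x)$ to $\widehat G$. Each round corrects more
than $\psi$ errors and creates none, so there are $O(t/\psi)$ rounds. Then let
\[
  B=\{x\in X:x\text{ has at most $\psi$ neighbors outside }\widehat G\}
  ~\supseteq~A.
\]
Each $x\in B\setminus A$ sends at least $d/2$ edges to $\widehat G$. Each of
these edges is in $\partial W$ or ends in $\widehat G\setminus G$. Hence
$|B\setminus A|=O(t)$, and every vertex of $B\setminus A$ has a neighbor in $Q$.

Next, while some $y\in Y\setminus G$ has more than $\psi$ neighbors in $B$, record
$y$ and remove $N(y)$ from $B$. This removes no vertex of $A$, and again there are
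$O(t/\psi)$ rounds. All vertices recorded in this step lie within distance $2$
of $Q$, so there are $2^{O(t\log d/\sqrt d)}$ choices for them. Finally, let
\[
  F=\{y\in Y:y\text{ has more than $\psi$ neighbors in }B\}~\subseteq~G.
\]
Every vertex of $G\setminus F$ meets at least $d/2$ boundary edges, so
$|G\setminus F|\le2t$.

We claim that the number of edges from $B$ to $Y\setminus F$ satisfies
\begin{equation}\label{eq:edges}
  e(B,Y\setminus F)~\le~C_2\,t\sqrt d
\end{equation}
for an absolute constant $C_2\ge1$. The set $(G\cup\widehat G)\setminus F$ has
$O(t)$ vertices, each with at most $\psi$ neighbors in $B$. Every other edge
counted in~\eqref{eq:edges} goes from $B\setminus A$ to the complement of
$\widehat G$, and each vertex of $B\setminus A$ meets at most $\psi$ such edges.
This proves the claim. Altogether, at most $2^{O(t\log d/\sqrt d)}$ pairs $(B,F)$
arise.

\medskip\noindent\textbf{Step 5: The templates.}
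Suppose first that $|G\setminus F|\ge\beta t$. By~\eqref{eq:edges}, there is a
direction $i$, depending only on $(B,F)$, such that
$|(B+e_i)\setminus F|\le C_2t/\sqrt d$. Let
\[
  S=\{x\in B:x+e_i\in G\}.
\]
Since $F\subseteq G$, there are at most $2^{C_2t/\sqrt d}$ choices for $S$ given
$(B,F)$. We have $A\subseteq S$ and $S+e_i\subseteq G$, and
\[
  |G|-|S|~=~|G\setminus(B+e_i)|~\ge~|G\setminus F|-|(B+e_i)\setminus F|
  ~\ge~\beta t-C_2t/\sqrt d.
\]
We use the triple $(S,i,\beta t-C_2t/\sqrt d)$.

Now suppose that $|G\setminus F|<\beta t$. The set $G\setminus F$ is contained in
$N(B)\setminus F$, which has at most $C_2t\sqrt d$ vertices
by~\eqref{eq:edges}. Given $(B,F)$, the number of choices for $G$ is therefore at
most
\[
  \left(eC_2\sqrt d/\beta\right)^{\beta t}~\le~d^{\beta t}~=~2^{t/2}.
\]
Since $W$ is closed, $G$ determines $A$. We use the triple $(A,1,t)$.

Let $\mathcal T$ be the set of all triples used. Since $\log d/\sqrt d=o(\beta)$
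and $t\ge d^2$, for $d\ge d_0$ we have
\[
  \sum_{(S,i,k)\in\mathcal T}2^{-k}
  ~\le~2^{O(t\log d/\sqrt d)}\left(2^{-\beta t}+2^{-t/2}\right)
  ~\le~2^{-\beta t/2}. \qedhere
\]
\end{proof}

\section{Sampling Without Bias}

We now take $\lambda=1$ and $R=\Delta_L$. For $d=2$ this is the uniform
distribution on Dyck paths. The role of the bias is played by the top face of
the simplex, which repels the surface because it limits upward fluctuations.
This is the mechanism found in~\cite{CLMST} for the solid-on-solid model. We show
that in equilibrium the surface keeps a distance of order $(\log L)^{1/(d-1)}$
from this face, while a surface that starts closer is trapped.

Let $Z_L$ be the number of partitions contained in $\Delta_L$.
By~\eqref{eq:count}, we have $Z_L\le\exp(O(L^{d-1}))$. Call a cube $z\in\N^d$ of
height $L+1$ \emph{supported} if $\sigma$ contains every $u\in\N^d$ with $u<z$.

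\begin{lemma}\label{lem:repulsion}
For uniform $\sigma\subseteq\Delta_L$, some cube $z\in\N^d$ of height $L+1$ is
supported with probability $O(1/L)$.
\end{lemma}

\begin{proof}
Let $a(\sigma)$ be the number of supported cubes. A partition in $\Delta_{L+1}$
consists of a partition in $\Delta_L$ and any set of supported cubes. By
Jensen's inequality,
\[
  Z_{L+1}/Z_L~=~\E\big[2^{a(\sigma)}\big]~\ge~2^{\E[a(\sigma)]}.
\]
A partition $\rho\subseteq\Delta_{L+1}$ is also determined by
$(\rho-e_1)\cap\N^d$, which is a partition in $\Delta_L$, together with its slice
at $x_1=0$. This slice is a $(d-1)$-dimensional partition with $O(L^{d-1})$
cubes. Applying~\eqref{eq:count} in dimension $d-1$ gives
$Z_{L+1}/Z_L\le\exp(O(L^{d-2}))$. Hence $\E[a(\sigma)]=O(L^{d-2})$, while there
are $\Omega(L^{d-1})$ cubes of height $L+1$ in $\N^d$.
\end{proof}

\begin{theorem}\label{thm:unbiased}
For every $d\ge d_0$ there is a constant $c>0$ such that, for all large $L$,
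every local chain for the uniform distribution on partitions contained in
$\Delta_L$ satisfies
\[
  \tau~\ge~\exp\left(\exp\left(c\,(\log L)^{(d-2)/(d-1)}\right)\right).
\]
\end{theorem}

\begin{proof}
Let $K=\lfloor c_2(\log L)^{1/(d-1)}\rfloor$, where $c_2>0$ is small enough that
$Z_{2K+1}\le\sqrt L$ for large $L$. Set
\[
  \ell=L-K,\qquad s=s_K,\qquad
  r=\left\lfloor\exp(c_0s^\alpha)/s\right\rfloor.
\]
The hypotheses of Theorem~\ref{thm:barrier} and Corollary~\ref{cor:mixing} hold
with $\varepsilon=0$. Since $s^\alpha=\Theta((\log L)^\alpha)$, the corollary
gives the theorem once we show that $\pi(\Or)\le1/2$.

Let $z$ be the cube from Lemma~\ref{lem:repulsion}. Let $\mathcal E$ be the event
that $\sigma$ contains every $u\in\N^d$ with $u\le z$ and $\hgt(u)=\ell-1-K$.
There are at most $(2K+3)^d$ such cubes. If one of them is vacant, then
$u+Ke_1$ lies in a hole with at least $s$ cubes. By Theorem~\ref{thm:barrier},
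\[
  \pi(\mathcal E\mid\Or)~\ge~1-(2K+3)^de^{-c_0s^\alpha}~\ge~\frac12
\]
for large $L$.

Now map each $\sigma\in\mathcal E$ to $\sigma\cup\{u\in\N^d:u<z\}$. The image is a
partition in $\Delta_L$ in which $z$ is supported. We can recover $\sigma$ from
its image and the set
\[
  \{z-u:u\le z\text{ and $u$ is vacant in }\sigma\}.
\]
This set is a partition, and it lies in $\Delta_{2K+1}$ because
$\sigma\in\mathcal E$. So the map is at most $Z_{2K+1}$-to-one, and
\[
  \pi(\Or)~\le~2\pi(\mathcal E)~\le~2\sqrt L\cdot\pi(z\text{ is supported})
  ~=~O(L^{-1/2}). \qedhere
\]
\end{proof}

\end{document}
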